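# Pulsating fronts as fixed points of a return map: a short proof of the Ding–Hamel–Zhao theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ding, Hamel and Zhao proved that a moving front of a homogenized bistable equation persists as a unique pulsating front when the period is small, with convergence of the speed and $H^1$ convergence of the profile. The known proofs apply the implicit function theorem to a singularly perturbed degenerate elliptic equation. We give a short proof from textbook parabolic theory and Schauder's fixed point theorem. The same argument gives their theorems on uniqueness, exponential stability, large periods and openness of the set of propagating periods.

## 1. Results

Consider
$$u_t=\big(a(x/L)u_x\big)_x+f(x/L,u),\qquad x\in\mathbb R. \tag{E$_L$}$$
Here $a\in C^{1,\alpha}(\mathbb R)$ is positive and 1-periodic. The function $f(y,u)$ is 1-periodic and $C^{0,\alpha}$ in $y$, and $C^{1,1}$ in $u\in[0,1]$, each uniformly in the other variable. We assume that $f(y,0)=f(y,1)=0$ and that, for some $\gamma>0$ and $\delta_0\in(0,1/2)$,
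$$f(y,u)\le-\gamma u,\qquad f(y,1-u)\ge\gamma u\qquad(0\le u\le\delta_0). \tag{1}$$
Call a function on $(0,1)$ *bistable* if it is negative to the left of some interior point and positive to its right. In [DHZ] every $f(y,\cdot)$ is also assumed to be bistable. We do not need this.

A *(pulsating) front* with speed $c$ is an entire solution $U(t,x)=\phi(x-ct,x/L)$ with values in $[0,1]$, where $\phi(\xi,y)$ is 1-periodic in $y$ and $\phi(-\infty,y)=1$, $\phi(+\infty,y)=0$ uniformly in $y$. Put
$$a_H=\Big(\int_0^1\frac{dy}{a(y)}\Big)^{-1},\qquad \bar f(u)=\int_0^1f(y,u)\,dy .$$
The main theorem is the following. Theorem numbers in [DHZ] refer to the 2014 arXiv version.

**Theorem 1** ([DHZ, Theorem 1.2]). *Suppose that $\phi_0:\mathbb R\to[0,1]$ and $c_0\ne0$ satisfy*
$$a_H\phi_0''+c_0\phi_0'+\bar f(\phi_0)=0,\qquad \phi_0(-\infty)=1,\quad\phi_0(+\infty)=0 .$$
*Then for all small $L>0$, equation $(\mathrm E_L)$ has a front $\phi_L(x-c_Lt,x/L)$ with $c_L\neq0$, unique up to time shifts. As $L\to0$ we have $c_L\to c_0$ and, after suitable shifts, $\phi_L-\phi_0\to0$ in $H^1(\mathbb R\times(0,1))$ and uniformly.*

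On the way we prove the following.

**Theorem 2** ([DHZ, Theorems 1.1 and 1.12]). *Let $L>0$, and let $U$ be a front with speed $c\ne0$. Then $cU_t>0$, and $c$ has the sign of $\int_0^1\bar f$. Every front has speed $c$ and is a time shift of $U$. There is $\nu>0$ such that every solution $u$ whose initial datum $g\in L^\infty(\mathbb R;[0,1])$ satisfies*
$$\liminf_{x\to-\infty}g>1-\delta_0,\qquad\limsup_{x\to+\infty}g<\delta_0 \tag{2}$$
*obeys $|u(t,x)-U(t+s_g,x)|\le C_ge^{-\nu t}$ for some constants $s_g,C_g$.*

The other existence theorems of [DHZ] are proved in Section 6, which is not needed for Theorem 1.

**Theorem 3** (contains [DHZ, Theorems 1.8, 1.5 and 1.4]).

1. *The set of $L$ for which a front with $c_L\ne0$ exists is open, and $c_L$ is continuous on it.*
2. *If every $f(y,\cdot)$ is bistable with positive integral, then a front with $c_L>0$ exists for all large $L$. Moreover $1/c_L\to\int_0^1dy/c(y)$ as $L\to\infty$, where $c(y)$ is the front speed of the frozen equation $u_t=a(y)u_{xx}+f(y,u)$.*
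3. *If $\bar f$ is bistable, then a front exists for all small $L$, and $c_L$ tends to the homogenized speed $c_0$. If $c_0=0$, then $c_L=0$.*

### Previous proofs

Ding, Hamel and Zhao proved Theorem 1 by Heinze's method [H]. They invert a degenerate elliptic operator on $\mathbb R\times\mathbb T$ and prove convergence of the inverses as $L\to0$. They then establish differentiability of a corrected nonlinear map, analyse the kernel and range of its derivative, and apply the implicit function theorem. Their proof of Theorem 2 uses an abstract convergence theorem for monotone maps, a spectral analysis, and invariant manifold theory.

The most recent treatment I know, by Ding and Xu [DX], also uses the implicit function theorem. For smoother coefficients it adds advection, higher dimensions and convergence rates. The general existence theories [FZ, Du, GR] impose conditions on the intermediate steady states, which Theorem 1 does not.

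The limit in Theorem 3(2) is due to Ding, Hamel and Liang [DHL], who use zero-number arguments. Like [DHZ], they assume $f_u>0$ at the middle zero. Ding, Liang and Xu [DLX] construct invariant manifolds by graph transforms, for large periods and for small periods with $c_0=0$. They need no such nondegeneracy, but assume $a\in C^3$ and $f\in C^4$.

### What is new

Modulo translations, a moving front is an attracting periodic orbit. So, after a long but fixed time, the flow maps a ball around the front well inside a translate of that ball. This is a finite-time statement, and it survives weak convergence of the coefficients. Schauder's theorem then gives a solution that repeats after many cells, and uniqueness shows that it repeats after one cell. The $H^1$ convergence follows from two energy identities.

The contribution is this argument, including the persistence statement in Proposition 11. It inverts no operator and uses no spectral theory and no information on intermediate steady states. It treats $L\to0$, $L\to L_0$ and $L\to\infty$ in the same way, at the original regularity.

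The ingredients are classical: Poincaré's return map, the sliding method [BN, BH], the barriers of Fife and McLeod [FM], Tartar's oscillating test functions, and Chen's squeezing technique [C], which is also applied to pulsating fronts in [DLX]. We prove the versions we need. No result about fronts is quoted in the proofs of Theorems 1 and 2.

## 2. Preliminaries

Extend $f$ affinely for $u<0$ and $u>1$, so that it is $C^1$ in $u$. In Sections 2–4, a *medium* $m=(a,f)$ is any rescaled, translated, frozen or homogenized version of the given coefficients. Its equation is
$$u_t=(a(x)u_x)_x+f(x,u).$$
All media satisfy (1). With $\mu=\gamma/2$ and common constants $K\ge1$ and $\delta\in(0,\delta_0/2)$, they also satisfy
$$1/K\le a\le K,\qquad |f_u|\le K,\qquad f_u\le-\mu\ \text{ for }u\notin(2\delta,1-2\delta). \tag{3}$$
Let $\mathcal X=L^\infty(\mathbb R;[0,1])$, and let $S_tg$ be the solution at time $t$ with datum $g\in\mathcal X$. We write $\|\cdot\|$ for the sup norm and $U(t)$ for $U(t,\cdot)$.

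We use the comparison principle, which gives $\|S_tg-S_t\tilde g\|\le e^{Kt}\|g-\tilde g\|$, the strong maximum principle and interior estimates. We also use three standard facts; see [L] for the first two.

* **Harnack's inequality.** If $w\ge0$ solves $w_t=(aw_x)_x+bw$ for $t>0$ with $|b|\le K$, then $w(1,0)\le C(K,R)\min_{|x|\le R}w(2,x)$.
* **Nash's estimate.** The functions $S_tg(x)$, $g\in\mathcal X$, are locally Hölder continuous on $(0,\infty)\times\mathbb R$, with bounds that depend on the medium only through $K$.
* **The Schauder–Tychonoff theorem.** A continuous self-map of a nonempty compact convex set in a locally convex space has a fixed point.

The substitution $u(t,x)\mapsto1-u(t,-x)$ preserves our assumptions and reverses the signs of speeds and of $\int_0^1\bar f$. So we may assume that nonzero speeds are positive.

Let $\ell>0$ be a period of the medium, not necessarily minimal. A front for the period $\ell$ with speed $c>0$ is then an entire solution $0\le U\le1$ with
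$$U(t+\ell/c,x+\ell)=U(t,x),\qquad U\to1\ \ (x-ct\to-\infty),\qquad U\to0\ \ (x-ct\to+\infty). \tag{4}$$
The strong maximum principle gives $0<U<1$. Interior estimates for $U$, $1-U$ and $U_t$ bound $U_t,U_x,U_{tx}$ by a constant times the local supremum of $U$, and likewise of $1-U$. In particular $U_t$ is bounded and tends to $0$ as $|x-ct|\to\infty$.

We use the following form of the maximum principle.

**(MP)** *If $w\in C^{1,2}(\mathbb R^2)$ is bounded above and $w_t\le(aw_x)_x-\mu w$ wherever $w>0$, then $w\le0$.*

Indeed, comparison gives $w(t)\le e^{-\mu(t-t_0)}\sup w^+$, and we let $t_0\to-\infty$.

**Lemma 4 (tails).** *If $g\in\mathcal X$ and $g\le q\le\delta_0$ on $[R,\infty)$, then*
$$S_tg(x)\le qe^{-\gamma t}+e^{2Kt-(x-R)/K}\qquad(x\ge R).$$
*The symmetric estimate holds for $1-S_tg$ near $-\infty$.*

*Proof.* The function $E=\exp(2Kt-\int_R^x1/a)$ satisfies $E_t-(aE_x)_x=(2K-1/a)E\ge KE$. By (1) and (3), $qe^{-\gamma t}+E$ is a supersolution. It lies above $g$ at $t=0$. ∎

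## 3. A moving front is attracting

In this section $U$ satisfies (4) with $c>0$.

**Lemma 5.** $U_t>0$.

*Proof.* Choose a strip $\Sigma=\{|x-ct|\le R\}$ such that $U\le\delta$ on its right and $U\ge1-\delta$ on its left. For $s>0$ put $w_s(t,x)=U(t,x)-U(t+s,x)$. The strip is compact modulo the translation in (4). Hence $h(s)=\max_\Sigma w_s$ is continuous, and it is negative for large $s$.

Suppose that $h(s)\le0$. Wherever $w_s>0$, the values $U(t,x)$ and $U(t+s,x)$ both lie in $[0,\delta]$ or both lie in $[1-\delta,1]$. So (3) and (MP) give $w_s\le0$ everywhere.

If moreover $w_s(t_0,x_0)=0$, then $w_s\equiv0$ for $t\le t_0$. This gives $U(t_0,x_0)=U(t_0-ks,x_0)\to0$ as $k\to\infty$, which is false. Thus $h$ never vanishes, and so $h(s)<0$ for all $s>0$.

It follows that $U_t\ge0$. Since $U_t$ solves the linearized equation and $U(-\infty,x)=0<U$, the strong maximum principle gives $U_t>0$. ∎

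**Proposition 6.** *There are $M,\nu>0$ such that, for every $g\in\mathcal X$ with $\|g-U(0)\|\le\delta$, there is $s\in[-M,M]$ with*
$$\|S_tg-U(t+s)\|\le Me^{-\nu t}\qquad(t\ge0).$$
*For every $g\in\mathcal X$ satisfying (2), the same holds with the same $\nu$ and with $M$ depending on $g$.*

*Proof.* For a compact interval $I$, say that a solution $u$ is *trapped by $(I,q)$ at time $t$* if
$$U(t+\min I)-q\le u(t)\le U(t+\max I)+q .$$

*Step 1: waiting reduces $q$.* By Lemma 5 and (4), there is $A>0$ such that $A\mu U_t\ge K+\mu$ wherever $\delta\le U\le1-\delta$. For $q\le\delta$ and $s\in\mathbb R$ put
$$Q=qe^{-\mu t},\qquad u^\pm=U\big(t+s\pm A(q-Q),x\big)\pm Q .$$
Then
$$\pm\big[u^\pm_t-(au^\pm_x)_x-f(x,u^\pm)\big]=Q\,\big(A\mu U_t-\mu-f_u(x,v)\big)$$
for some $v$ within $\delta$ of $U$. The right side is nonnegative, by the choice of $A$ if $\delta\le U\le1-\delta$ and by (3) otherwise. Hence a solution trapped by $(I,q)$ is trapped a time $T$ later by $(\hat I,qe^{-\mu T})$, where $\hat I=I+[-Aq,Aq]$.

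*Step 2: Harnack's inequality reduces $I$.* Fix $H>0$. We claim that the following holds for all small $\rho>0$. A solution trapped by $(I,0)$ with $|I|=h\le H$ is trapped two time units later by $(I',\rho h/(4A))$, for some $I'\subset I$ with $|I'|=(1-\rho)h$.

By (4) we may assume that the starting time is $0$ and that $I=[s,s+h]$ with $0\le s\le\ell/c$. Let $J=[0,\ell/c+H+2]$ and $\kappa=\min_JU_t(\cdot,0)>0$. Choose $R$ such that $U_t\le1/(4A)$ on $J\times\{|x|\ge R\}$.

The functions $u(t)-U(t+s)$ and $U(t+s+h)-u(t)$ are nonnegative, and their sum at $(t,x)=(1,0)$ is at least $\kappa h$. Suppose the first is at least $\kappa h/2$ there; the other case is symmetric. Harnack's inequality gives
$$u(2)\ge U(2+s)+\kappa'h\quad\text{on }[-R,R],$$
with $\kappa'>0$ independent of $u,s,h$. Let $\rho\le\min(1,\kappa'/\|U_t\|)$. Then $u(2)\ge U(2+s+\rho h)$ on $[-R,R]$. Elsewhere,
$$u(2)\ge U(2+s)\ge U(2+s+\rho h)-\rho h/(4A).$$
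This proves the claim.

*Step 3: iteration.* Take $\rho\le2A\delta/H$ as in Step 2, and define $T$ by $e^{2K-\mu T}=\rho/4$. Suppose that $u$ is trapped by $(I,q)$, with $q\le\delta$ and $D:=|I|+2Aq\le H$.

By Step 1, a time $T$ later $u$ is within $qe^{-\mu T}$ of a function trapped by $(\hat I,0)$, and $|\hat I|=D$. Apply Step 2 to the solution starting from that function. Two time units later the two solutions differ by at most $e^{2K}qe^{-\mu T}=\rho q/4$. So $u$ is then trapped by $(I',q')$, where
$$I'\subset\hat I,\qquad |I'|=(1-\rho)D,\qquad q'=\frac{\rho D}{4A}+\frac{\rho q}{4}\le\delta .$$
Thus $D':=|I'|+2Aq'\le(1-\rho/4)D$, and the endpoints of the interval have moved by at most $D$.

On iterating, $q$ tends to $0$ and the intervals tend to a point $s$, both geometrically. Hence $\|u(t)-U(t+s)\|$ decays exponentially along times spaced $T+2$ apart, and by comparison at all times. The constants depend only on the medium, $U$ and $H$.

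The first assertion is the case $I=\{0\}$, $q=\delta$, $H=2A\delta$.

Now let $g$ satisfy (2). By Lemma 4, at some time $S_tg<\delta$ near $+\infty$ and $S_tg>1-\delta$ near $-\infty$. It is then trapped by $(I,\delta)$ for a large $I$, so $\|S_tg-U(t+s)\|\to0$ for some $s$. For a large integer $k$, the first assertion applies to $S_{k\ell/c-s}\,g(\cdot+k\ell)$ and gives the rate $\nu$. ∎

**Corollary 7.** *Every front $V$ for the period $\ell$, with any speed $c'\in\mathbb R$, has $c'=c$ and is a time shift of $U$. Moreover, $U$ is a front for every period $\ell'$ of the medium.*

*Proof.* By Proposition 6, $\|V(t)-U(t+s)\|\to0$ for some $s$. Thus $V(k\ell/c,k\ell)\to U(s,0)\in(0,1)$ as $k\to\infty$, which forces $c'=c$. Then $\|V(t)-U(t+s)\|$ is periodic in $t$, so it vanishes.

Apply this to $V(t,x)=U(t,x+\ell')$. We get $U(t+s',x+\ell')=U(t,x)$ for some $s'$. Since $U(ks',k\ell')=U(0,0)\in(0,1)$ for all integers $k$, we must have $s'=\ell'/c$. ∎

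## 4. The return map

Give $\mathcal X$ the weak-$*$ topology, in which it is compact and metrizable. Write $m_n\to m$ if
$$1/a_n\rightharpoonup1/a\quad\text{and}\quad f_n(\cdot,u)\rightharpoonup f(\cdot,u)\ \text{ for each }u,\qquad\text{weakly-}*\text{ in }L^\infty(\mathbb R).$$
Let $S^n_t$ be the flow of $m_n$.

**Lemma 8 (finite-time homogenization).** *If $m_n\to m$ and $g_n\rightharpoonup g$ in $\mathcal X$, then $S^n_tg_n(x)\to S_tg(x)$ locally uniformly on $(0,\infty)\times\mathbb R$.*

*Proof.* By Nash's estimate, it suffices to identify a locally uniform subsequential limit $u$ of $u_n=S^n_tg_n$. The functions $z_n(x)=\int_0^x1/a_n$ converge locally uniformly to $z(x)=\int_0^x1/a$.

Let $\zeta\in C^2_c([0,\infty)\times\mathbb R)$, and test the equation with $\zeta(t,z_n(x))$. Since $\partial_x\big(a_n\partial_x[\zeta(t,z_n)]\big)=\zeta_{zz}(t,z_n)/a_n$, we get
$$\int g_n\,\zeta(0,z_n)\,dx+\iint\Big[u_n\zeta_t(t,z_n)+\frac{u_n\zeta_{zz}(t,z_n)}{a_n}+f_n(x,u_n)\,\zeta(t,z_n)\Big]dx\,dt=0 .$$
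We have $f_n(x,u_n)\rightharpoonup f(x,u)$ weakly-$*$. To see this, approximate $u$ in $L^1_{\rm loc}$ by step functions and use the common Lipschitz bound in (3).

Each term above is therefore the product of a weakly-$*$ convergent factor and an $L^1$ convergent factor, and the identity passes to the limit. As $z$ is a $C^2$ diffeomorphism, $\zeta(t,z(x))$ is an arbitrary $C^2_c$ test function. So $u$ is a bounded distributional solution for $m$ with datum $g$. Such a solution satisfies Duhamel's formula, and Gronwall's inequality gives $u=S_tg$. ∎

Taking $m_n=m$ shows that $S_tg(x)$ is jointly continuous in $(t,x,g)$ for $t>0$.

For $\varphi\in\mathcal X$, the ball $B(\varphi,r)=\{g\in\mathcal X:\|g-\varphi\|\le r\}$ is convex and weakly-$*$ compact. Say that the flow *carries* a set $B$ into a set $B'$ *in time $\tau$* if $\tau:B\to(0,\infty)$ is continuous and $S_{\tau(g)}g\in B'$ for all $g\in B$.

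**Lemma 9 (closing).** *Let $X$ be a period of the medium, let $0<r\le\delta$, and let $\varphi\in\mathcal X$ satisfy $\varphi(-\infty)=1$, $\varphi(+\infty)=0$. Suppose that the flow carries $B(\varphi,r)$ into $B(\varphi(\cdot-X),r)$ in time $\tau$. Then some $g\in B(\varphi,r)$ is the value at time $0$ of a front with speed $X/\tau(g)$.*

*Proof.* The map $g\mapsto S_{\tau(g)}g(\cdot+X)$ is a continuous self-map of $B(\varphi,r)$. Let $g$ be a fixed point, and write $\tau=\tau(g)$. Then $U(t)=S_tg$ satisfies $U(t+\tau,x+X)=U(t,x)$, and this identity extends $U$ to an entire solution.

By Lemma 4, the number $p=\limsup_{x\to+\infty}g\le\delta$ satisfies $p\le e^{-\gamma\tau}p$, so $p=0$. By Lemma 4 again, $U(t,x)\to0$ as $x\to+\infty$, uniformly for $0\le t\le\tau$. The limit at $-\infty$ is symmetric. Thus (4) holds with $\ell=X$ and $c=X/\tau$. By Corollary 7 it holds for every period of the medium. ∎

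**Lemma 10 (return).** *Let $m$ have a front $U$ with speed $c>0$. Put $\varphi=U(0)$, and take $M$ from Proposition 6. For every $\varepsilon>0$ there is $X_0$ with the following property. Suppose that $X\ge X_0$ is a period of $m$, that $X_n\to X$, and that $m_n\to m$. Then for large $n$ the flow of $m_n$ carries $B(\varphi,\delta)$ into $B(\varphi(\cdot-X_n),\varepsilon)$ in a time $\tau_n$ with $|\tau_n-X/c|\le M$.*

*Proof.* Let $B=B(\varphi,\delta)$ and $T=X/c$, with $X$ so large that $T>M$. By Lemma 5 there is a continuous function $\theta:[0,1]\to[-M,M]$ with $\theta(U(s,0))=s$ for $|s|\le M$. We read off the phase of a solution at the point $(T,X)$ and correct the stopping time accordingly:
$$\tau(g)=T-\theta\big(S_Tg(X)\big),\qquad Pg=S_{\tau(g)}g(\cdot+X).$$
Define $\tau_n$ and $P_n$ in the same way, with $S^n$ and $X_n$ in place of $S$ and $X$. The functions $\tau_n$ are continuous.

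By Proposition 6 and the identity $U(t+T,x+X)=U(t,x)$, each $g\in B$ has a phase $s\in[-M,M]$ such that
$$\|S_{T+r}\,g(\cdot+X)-U(r+s)\|\le Me^{-\nu(T-M)}\qquad(|r|\le M).$$
Taking $r=0$ shows that $\theta(S_Tg(X))-s\to0$ as $X\to\infty$, uniformly on $B$. Taking $r=-\theta(S_Tg(X))$ then shows that $\|Pg-\varphi\|\to0$, uniformly on $B$. Choose $X_0$ so that, for $X\ge X_0$,
$$\sup_{g\in B}\|Pg-\varphi\|\le\varepsilon/2,\qquad 2\delta e^{-\gamma(T-M)}\le\varepsilon/2. \tag{5}$$

Fix such an $X$. By Lemma 4 with $q=2\delta$, there is $R$ such that $|P_ng-\varphi|\le\varepsilon$ outside $[-R,R]$, for all $n$ and all $g\in B$.

Suppose that $\max_{[-R,R]}|P_ng_n-\varphi|>\varepsilon$ for infinitely many $n$, with $g_n\in B$. Along a subsequence, $g_n\rightharpoonup g\in B$. Lemma 8 gives $\tau_n(g_n)\to\tau(g)$, and then $P_ng_n\to Pg$ uniformly on $[-R,R]$. This contradicts (5). ∎

**Proposition 11 (persistence).** *Let $m_n\to m$, where $m_n$ has period $\ell_n$, $m$ has period $\ell>0$, and $\ell_n\to\ell$. Suppose that $m$ has a front $U$ with speed $c>0$. Then for large $n$ the medium $m_n$ has a front $U_n$ with speed $c_n>0$. Moreover $c_n\to c$ and, after time shifts, $\|U_n(0)-U(0)\|\to0$.*

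*Proof.* Given $\varepsilon\in(0,\delta]$, fix an integer $k$ with $k\ell\ge\max(X_0,M/\varepsilon)$. Apply Lemma 10 with $X=k\ell$ and $X_n=k\ell_n$, and then Lemma 9 with $r=\varepsilon$. For large $n$ we obtain a front with
$$\|U_n(0)-U(0)\|\le\varepsilon,\qquad |\ell_n/c_n-\ell/c|\le M/k\le\varepsilon\ell .$$
By Corollary 7, neither $c_n$ nor, up to shifts, $U_n$ depends on $\varepsilon$. Let $\varepsilon\to0$. ∎

## 5. Proofs of Theorems 1 and 2

From now on $a$ and $f$ are the original 1-periodic coefficients. Double integrals are over $\mathbb R\times(0,1)$.

**Lemma 12.** *Let $U=\phi(x-ct,x/L)$ be a front of $(\mathrm E_L)$ with $c>0$. Suppose that $\phi\le\delta$ for $\xi\ge R$ and $\phi\ge1-\delta$ for $\xi\le-R$. If $\lambda>0$ and $c\lambda+K^3\lambda^2\le\mu$, then*
$$\phi\le e^{\lambda(R+2L-\xi)},\qquad1-\phi\le e^{\lambda(R+2L+\xi)}. \tag{6}$$
*Moreover, with $\tilde\partial=\partial_\xi+L^{-1}\partial_y$,*
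$$c\iint\phi_\xi^2=\int_0^1\bar f,\qquad\iint a\,(\tilde\partial\phi)^2=\iint f(y,\phi)\,\phi-\frac c2. \tag{7}$$

*Proof.* The function $z(x)=a_H\int_0^xdx'/a(x'/L)$ is increasing and fixes $L\mathbb Z$, so $|z(x)-x|\le L$. Put $E^\pm=e^{\lambda(R+L\mp(z(x)-ct))}$. With $a$ evaluated at $x/L$,
$$E^\pm_t-(aE^\pm_x)_x+\mu E^\pm=(\pm c\lambda-\lambda^2a_H^2/a+\mu)E^\pm\ge0 .$$
Also $E^\pm\ge1$ where $\pm(x-ct)\le R$. So (MP) applies to $U-E^+$ and to $1-U-E^-$, which gives (6).

By interior estimates, $U_t,U_x,U_{tx}$ also decay exponentially in $|\xi|$. We may therefore multiply the profile equation
$$\tilde\partial(a\tilde\partial\phi)+c\phi_\xi+f(y,\phi)=0$$
by $\phi_\xi$ and by $\phi$, and integrate by parts. In the first case the diffusion term contributes $-\frac12\iint\partial_\xi\big(a(\tilde\partial\phi)^2\big)=0$. This gives (7). ∎

**Proof of Theorem 2.** Combine Lemma 5, Proposition 6, Corollary 7 and the first identity in (7). ∎

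**Proof of Theorem 1.** Let $L_n\to0$. The media of $(\mathrm E_{L_n})$ converge to $(a_H,\bar f)$, and they have the periods $\ell_n=L_n\lceil1/L_n\rceil\to1$. So Proposition 11 applies to the front $\phi_0(x-c_0t)$.

Since the sequence was arbitrary, fronts $U_L$ exist for all small $L$, with $c_L\to c_0$ and, after shifts, $\|U_L(0)-\phi_0\|\to0$. By Corollary 7 they are fronts for the period $L$, and they are unique up to shifts.

Given $(\xi,y)$, choose $x\in Ly+L\mathbb Z$ with $x\le\xi<x+L$. Since $\phi_L$ decreases in $\xi$, we have $U_L(0,x+L)\le\phi_L(\xi,y)\le U_L(0,x)$. Hence
$$\|\phi_L-\phi_0\|\le\|U_L(0)-\phi_0\|+L\|\phi_0'\|\to0 .$$
So (6) holds with $R$ and $\lambda$ independent of small $L$. By dominated convergence, $\phi_L-\phi_0\to0$ in $L^2$.

The first identity in (7), applied to $(\mathrm E_L)$ and to the homogenized equation, gives
$$\iint(\partial_\xi\phi_L)^2=\frac{c_0}{c_L}\int(\phi_0')^2\longrightarrow\int(\phi_0')^2 .$$
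Thus $\partial_\xi\phi_L$ is bounded in $L^2$ and converges weakly to $\phi_0'$. The norms converge, so the convergence is strong.

Finally, $|f(y,\phi)|\le K\min(\phi,1-\phi)$. So (6) and the second identity in (7) show that $\tilde\partial\phi_L$ is bounded in $L^2$. Therefore
$$\partial_y\phi_L=L\,(\tilde\partial\phi_L-\partial_\xi\phi_L)\to0\quad\text{in }L^2 .\qquad∎$$

## 6. Proof of Theorem 3

Here we use one classical existence result [FM]. If $d>0$ and $h\in C^1([0,1])$ is bistable with $h(0)=h(1)=0$ and $h'(0),h'(1)<0$, then $u_t=du_{xx}+h(u)$ has a travelling front from $1$ to $0$. Its speed has the sign of $\int_0^1h$, and is zero if the integral is zero.

### Part 1: openness

Apply Proposition 11 with $\ell_n=L_n\to L$. ∎

### Part 2: large periods

Let $\varphi_y(x-c(y)t)$ be the front of the frozen medium $m^y=(a(y),f(y,\cdot))$, normalized by $\varphi_y(0)=1/2$. Then $c(y)>0$. By Proposition 11 and Corollary 7, $c(y)$ and $\varphi_y$ are 1-periodic and continuous in $y$, the latter in the sup norm. (The shifts in Proposition 11 tend to $0$ here, because $\varphi_y$ is strictly decreasing.)

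Fix $\eta>0$ and put $B_y=B(\varphi_y(\cdot-Ly),\delta/2)$.

*Claim.* Each $p\in[0,1]$ lies in an open interval $N$ with the following property. For $y<y'$ in $N$ and all large $L$, the flow of $(\mathrm E_L)$ carries $B_y$ into $B_{y'}$ in a time $\tau$ with
$$\Big|\frac\tau L-\int_y^{y'}\frac{dr}{c(r)}\Big|\le2\eta\,(y'-y).$$

Take $M$ and $X_0\ge M/\eta$ from Lemma 10, for the medium $m^p$ and $\varepsilon=\delta/4$. Every $X>0$ is a period of $m^p$, and the media $(a(y+x/L),f(y+x/L,\cdot))$ converge to $m^p$ as $(y,L)\to(p,\infty)$. Hence there are an open interval $N\ni p$ and $L_0$ such that, for all $y\in N$, $L\ge L_0$ and $X\in[X_0,2X_0]$, the flow carries
$$B(\varphi_p(\cdot-Ly),\delta)\quad\text{into}\quad B(\varphi_p(\cdot-Ly-X),\delta/4)$$
in a time within $\eta X$ of $X/c(p)$. Otherwise a sequence of counterexamples with convergent $X_n$ would contradict Lemma 10.

Shrink $N$ so that $\|\varphi_y-\varphi_p\|\le\delta/4$ and $|1/c(y)-1/c(p)|\le\eta$ on $N$. Then
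$$B_y\subset B(\varphi_p(\cdot-Ly),\delta),\qquad B(\varphi_p(\cdot-Ly'),\delta/4)\subset B_{y'} .$$
For large $L$, cut $[Ly,Ly']$ into pieces with lengths in $[X_0,2X_0]$, and compose the corresponding steps. The total time is continuous in the datum, so the claim follows.

By compactness, $[0,1]$ can be cut into finitely many closed intervals, each contained in some $N$. So for large $L$ the flow carries $B_0$ into $B_1$, which is the translate of $B_0$ by $L$. Lemma 9 gives a front with $c_L>0$ and
$$\Big|\frac1{c_L}-\int_0^1\frac{dy}{c(y)}\Big|\le2\eta .$$
The speed is unique and $\eta$ is arbitrary, so the limit follows. ∎

### Part 3: bistable $\bar f$

If $c_0\ne0$, use Theorem 1. If $c_0=0$, then $\int_0^1\bar f=0$, and we find a stationary front by the direct method.

Let $d(u)=\min(|u|,|1-u|)$. The function $W(u)=-\int_0^u\bar f$ lies between two positive multiples of $d(u)^2$. The function
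$$b(y,u)=\int_0^y\big(f(r,u)-\bar f(u)\big)\,dr$$
is $C^1$ and 1-periodic in $y$, and $|b|\le2Kd(u)$. For small $L$, the integrand of
$$\mathcal J(u)=\int_{\mathbb R}\Big(\tfrac12a(x/L)u'^2+L\,b(x/L,u)\,u'+W(u)\Big)dx$$
therefore lies between two positive multiples of $u'^2+d(u)^2$. The Euler–Lagrange equation of $\mathcal J$ is $(a(x/L)u')'+f(x/L,u)=0$.

Let $u_k$ be a minimizing sequence among $H^1_{\rm loc}$ functions with limits $1$ at $-\infty$ and $0$ at $+\infty$. The $u_k$ are uniformly $\frac12$-Hölder, and $\int d(u_k)^2$ is bounded. So the sets $\{d(u_k)\ge1/4\}$ are covered by a bounded number of unit intervals. Along a subsequence, these intervals form clusters of bounded diameter whose mutual distances tend to infinity.

On each gap between clusters, and on the two outer half-lines, $u_k$ stays within $1/4$ of $1$ or within $1/4$ of $0$. Hence some cluster has values near $1$ on its left and values near $0$ on its right. Translate this cluster into a fixed bounded set by a multiple of $L$.

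A subsequence then converges, locally uniformly and weakly in $H^1_{\rm loc}$, to some $u$. The integrand is nonnegative and convex in $u'$, so $\mathcal J(u)\le\inf\mathcal J$. We have $|u-1|\le1/4$ near $-\infty$ and $|u|\le1/4$ near $+\infty$. Since $\mathcal J(u)$ is finite, $u(-\infty)=1$ and $u(+\infty)=0$.

So $u$ is a minimizer and solves the Euler–Lagrange equation. Since $f>0$ for $u<0$ and $f<0$ for $u>1$, the maximum principle gives $0\le u\le1$. Thus $u$ is a front with speed $0$. ∎
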